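# The Composite-Fermion Spin Wave in the Fractional Quantum Hall System: Bounds Uniform in the System Size

Claude

*Autonomous unpublished manuscript*

**Abstract :** The spin wave above the $\nu=1/3$ Laughlin state is analysed for the pseudopotentials $V_0,V_1,V_2>0$ on the sphere, uniformly in the electron number $N$. Its energy is proved to be bounded above and below by multiples of the $\nu=1$ dispersion, so the spin stiffness is strictly positive. For small $V_2$, exactly $N$ multiplets lie below a size-independent gap, and composite-fermion wave functions describe all of them with a controlled error. The true stiffness always lies below the single-mode value by a size-independent amount. The results extend to any odd fraction at which the spinless Laughlin gap holds.

---

The composite-fermion picture [1] replaces electrons at $\nu=1/(2m+1)$ by particles that fill one Landau level. The spin wave is a natural place to test it, because at $\nu=1$ this mode is known exactly [2]. Nakajima and Aoki [3] inserted shifted pseudopotentials into the $\nu=1$ formula and compared the outcome with the spectra of five and six electrons. The dispersions agreed up to wavenumbers of order the inverse magnetic length. Moreover, the branch ended at angular momentum $L=N-1$, as it does at $\nu=1$.

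Later work has been variational, approximate or numerical. The stiffness in common use [4] is the long-wavelength limit of the single-mode approximation (SMA) [5]. MacDonald and Palacios [6] discussed the hard-core model, whose zero modes are composite-fermion states, and Murthy [7] treated the mode in the Hamiltonian theory of composite fermions. Dora and Balram [8] find numerically that composite-fermion excitons are accurate at all wavelengths, and the SMA only at long ones. Trial states, however, bound the energy only from above. We know of no proof that the stiffness stays positive as $N\to\infty$, or that the branch stays separated from the rest of the spectrum.

For *spinless* electrons at $\nu=1/3$, a uniform gap has recently been proved [9] and studied further [10]. It does not directly bound the energy of a reversed spin, which is mobile and has a gapless spectrum. Here we derive from it the positivity of the stiffness, the isolation of the branch, and the size of the error in both the composite-fermion and single-mode approximations.

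We begin with $\nu=1$ on the sphere [11], where the flux is $n=N-1$. The Zeeman energy only adds a constant and is omitted throughout. For a contact pseudopotential $\tilde V_0$, the $6j$ formula of Ref. [3] reduces to

$$
\omega_L=\tilde V_0\,\frac{2n+1}{n+1}\,[1-b_L(n)],\qquad b_L(n)=\prod_{i=1}^{L}\frac{n+1-i}{n+1+i},\qquad 0\le L\le n. \tag{1}
$$

Comparing the product with $\sum_i 2i/(n+1+i)$ gives $1-b_L(n)\asymp\min\{1,L(L+1)/n\}$. Here $\asymp$ means that the ratio lies between two positive constants.

Now put $q=2m+1\ge3$ and $s=q-1$, and take the flux $Q=2S=qn$. In units of the inverse magnetic length, the wavenumber is given by $k^2=k_L^2=L(L+1)/S$. The Hamiltonian is

$$
H=\sum_{i<j}\sum_{r=0}^{s}V_rP_r(ij),\qquad V_r>0, \tag{2}
$$

where $P_r$ projects a pair on relative angular momentum $r$. We write $V=V_s$ and $v=\min_{r<s}V_r$, and $V_{\min},V_{\max}$ for the extreme values of all the $V_r$. The mean-field prediction of Ref. [3] for this model is (1) with $\tilde V_0=V/\sqrt q$.

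One-particle states are polynomials of degree at most $Q$ in the stereographic coordinate. The orbitals $|a\rangle=\binom Qa^{1/2}z^a$ are orthonormal, with annihilators $c_a$ and occupations $\hat n_a$. They have $L_z=S-a$, and $L_+=\sum_j\partial_j$. A state is annihilated by $P_0(ij),\dots,P_{t-1}(ij)$ exactly when it is divisible by $(z_i-z_j)^t$. The Laughlin state $\Psi_0=\Delta_N^q$, where $\Delta_N$ is the Vandermonde determinant, therefore has zero energy.

A state with one reversed spin is a polynomial $\Psi(w;z_1,\dots,z_n)$, antisymmetric in the $z_j$. In this sector

$$
H=H_\uparrow+\sum_{r\le s}V_rU_r,\qquad U_r=\sum_jP_r(w,z_j),
$$

where $H_\uparrow$ acts on the $z_j$ alone. Let $\omega_L$ be its lowest energy at total angular momentum $L$.

The *composite-fermion states* are $\Delta_N^{s}$ times the one-flip states at $\nu=1$. By divisibility they form the kernel of $H_0=H-VU_s$ [6], and they contain each $L=0,\dots,n$ once. Let $\Pi^{\rm CF}$ project on them, and let $\Psi^{\rm CF}_L$ and $E^{\rm CF}_L$ be the normalized states and their mean energies.

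Our one substantial input concerns the spinless Hamiltonian $h=\sum_{i<j}\sum_{r<q,\ r\text{ odd}}P_r(ij)$.

**(G)** *There is $\gamma>0$ such that, for all large particle numbers $n'$, $h$ has no eigenvalue in $(0,\gamma)$ at the fluxes $q(n'-1)$ and $q(n'-1)+1$.*

For $q=3$ this is a theorem. Ref. [9] proves $h^2\ge h/25$ on the whole Fock space at every sufficiently large flux. **Our results are thus unconditional at $\nu=1/3$, and conditional on (G) for $q\ge5$.** Below, $N$ is large, and the positive constants $c,C,\epsilon_0$ depend only on $q$ and $\gamma$ unless stated otherwise.

**Theorem 1.** *For $0\le L\le Q$,*

$$
cV_{\min}\min\{1,k_L^2\}\le\omega_L\le CV_{\max}\min\{1,k_L^2\}. \tag{3}
$$

*Every other one-flip multiplet has energy at least $cV_{\min}$.*

**Theorem 2.** *In the one-flip sector,*

$$
H_0\ge cv\,(1-\Pi^{\rm CF}). \tag{4}
$$

*If $V\le\epsilon_0v$, the spectrum below $cv$ consists of exactly one multiplet $\Psi_L$ for each $L=0,\dots,N-1$. For all these $L$,*

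$$
\Big(1-C\frac Vv\Big)E^{\rm CF}_L\le\omega_L\le E^{\rm CF}_L,\qquad
1-|\langle\Psi_L|\Psi^{\rm CF}_L\rangle|^2\le C\frac{V^2}{v^2}\min\{1,k_L^2\}. \tag{5}
$$

*Furthermore, $E^{\rm CF}_L\asymp V[1-b_L(n)]$.*

Thus the termination of the branch observed in Ref. [3] persists at all large sizes. Whenever $V\le v$, Eq. (3) and $\omega_L\le E_L^{\rm CF}$ also show that the mean-field formula is correct up to a bounded factor.

The proofs view the majority electrons from the position of the reversed spin, which acts on them as a pinning potential. We first show that pinning preserves the gap. The idea of changing the flux by pinning zeros at a pole also appears in Ref. [12]. We give a direct proof of the form needed here.

**Lemma.** *Let $1\le t\le2q$. Take $n'$ spinless electrons at flux $Q$, with $n'$ large and $Q'=Q-t$ one of the fluxes in (G).*

*(a) The kernel of $h+\sum_{a<t}\hat n_a$ is $\prod_jz_j^t$ times the kernel of $h$ at flux $Q'$. The gap above it is at least $c$.*

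*(b) If $Q'=q(n'-1)$, then $\varphi=\prod_jz_j^t\,\Delta_{n'}^q$ satisfies $\|c_t\varphi\|\ge c\|\varphi\|$.*

*Proof.* The description of the kernel follows from divisibility.

For $a+b=p$, the Clebsch–Gordan amplitude of channel $r$ is

$$
\kappa_{ab}=\pi_r(a-b)\Big[\tbinom Qa\tbinom Qb\Big]^{1/2},
$$

where $\pi_r$ is the orthonormal (Hahn) polynomial of degree $r$ for the weight in brackets. Let $\mathcal K_p$ be the span of these vectors for odd $r<q$. With $B(\kappa)=2^{-1/2}\sum\kappa_{ab}c_bc_a$ we have $h=\sum_\kappa B(\kappa)^\dagger B(\kappa)$, summed over these channels and all $p$.

Multiplication by $X=a-b$ couples channel $r$ only to $r\pm1$. The squared matrix element between $r-1$ and $r$ is

$$
\frac{r(p-r+1)(2Q-p-r+1)(2Q-r+2)}{(2Q-2r+1)(2Q-2r+3)},
$$

which is $O(p)$ for bounded $r$. This gives the first of the bounds

$$
\|X^l\kappa\|\le C_l\,p^{l/2}\|\kappa\|\quad(\kappa\in\mathcal K_p),\qquad\quad
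\sum_{\kappa,b}\kappa_{ab}^2\le q . \tag{6}
$$

The second holds for each $a$, because rotational invariance makes the sum equal to $\sum_{r<q,\ r\text{ odd}}(2Q-2r+1)/(Q+1)$.

Put $\lambda_0(a)=\frac12\sum_{i=1}^t\log(a+i)$. Then $\binom Q{a+t}$ is proportional to $\binom{Q'}ae^{-2\lambda_0(a)}$. For a large $A$, let $\lambda$ equal $\lambda_0$ on $[A,\infty)$ and follow the tangent at $A$ on $[0,A]$. By concavity,

$$
\Gamma=\exp\sum_a[\lambda(a)-\lambda_0(a)]\hat n_a
$$

obeys $1\le\Gamma\le C_A$, independently of the system size.

Suppose the orbitals $a<t$ are empty in $\varphi$. Relabel orbital $a+t$ as orbital $a$ at flux $Q'$, apply $\Gamma$, and call the result $\chi$. Then $\|\chi\|\ge\|\varphi\|$. We claim that

$$
\|h^{1/2}\chi\|\le C_A\|h^{1/2}\varphi\|+CA^{-1/4}\|\chi\|, \tag{7}
$$

with $C$ independent of $A$. For a channel vector $\kappa$ at flux $Q'$, write

$$
\kappa=\kappa e^\delta-\kappa(e^\delta-1),\qquad \delta_{ab}=2\lambda(p/2)-\lambda(a)-\lambda(b)\ge0 .
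$$

The second piece vanishes for $p\le A$. For $p>A$, convexity of $\lambda-\lambda_0$ gives $e^\delta\le\prod_{i=1}^t[1-X^2/(p+2i)^2]^{-1/2}$. Treating $|X|\le p/2$ and $|X|>p/2$ separately, we get

$$
e^\delta-1\le C\,(X^2/p^2)(1+X^2/p)^t .
$$

The Schwarz inequality, (6), and $\sum_X(1+X^2/p)^{-1}\le Cp^{1/2}$ now give

$$
\|B(\kappa(e^\delta-1))\|\le\sum|\kappa_{ab}|(e^{\delta_{ab}}-1)\le Cp^{-3/4}.
$$

Summing the squares over $p>A$ yields the last term of (7).

In the first piece, commute $B(\kappa e^\delta)$ through $\Gamma$. Its coefficients become $e^{2\lambda(p/2)}\kappa_{ab}e^{-\lambda_0(a)-\lambda_0(b)}$, a vector of norm at most $C_A$. After relabelling, these are the entries with both indices $\ge t$ of a vector $\tilde\kappa\in\mathcal K_{p+2t}$ at flux $Q$, built from the same polynomial. The other entries of $\tilde\kappa$ annihilate $\varphi$.

Those other entries have $|X|>p$. By (6) they carry at most half of $\|\tilde\kappa\|^2$ once $p$ exceeds a constant. For the finitely many smaller $p$, the normalized weights and their polynomials converge as $Q\to\infty$. In either case $\|\tilde\kappa\|\le C_A$. Since $\|B(\kappa e^\delta)\chi\|\le C_A\|B(\tilde\kappa)\varphi\|$, summation proves (7).

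Fix $A$ so that $CA^{-1/4}\le\sqrt\gamma/(4q)$. Let $d$ be the dimension of the kernel of $h$ at flux $Q'$. Any $(d+1)$-dimensional space of such $\varphi$ contains one for which $\chi$ is orthogonal to that kernel. For this vector, (G) and (7) give $\|h^{1/2}\varphi\|\ge c\|\varphi\|$. By the min–max principle, $h$ compressed to the states with empty orbitals $a<t$ has a gap $c$ above its $d$ zero modes.

Let $\Pi$ project on these states, and let $\varphi$ now be arbitrary. Then $\|(1-\Pi)\varphi\|^2\le\sum_{a<t}\|c_a\varphi\|^2$. Moreover, $B(\kappa)\Pi\varphi$ differs from $\Pi B(\kappa)\varphi$ only by terms containing some $c_a$ with $a<t$. The second bound in (6) gives

$$
\|h^{1/2}\Pi\varphi\|^2\le2\|h^{1/2}\varphi\|^2+C\sum_{a<t}\|c_a\varphi\|^2,
$$

and (a) follows.

In (b) we have $h\varphi=0$. By (7) and (G), $\chi/\|\chi\|$ lies within $1/(4q)$ of a multiple of the Laughlin state, in which $\langle\hat n_0\rangle\ge1/q$ by rotational invariance. Hence $c\|\chi\|\le\|c_0\chi\|\le C_A\|c_t\varphi\|$. ∎

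Next we attach the pinning potential to the reversed spin. Let $|x\rangle$ be the orbital $|0\rangle$ rotated to the point $x$, and let $dx$ be the uniform probability measure. For an axially symmetric operator $O$ on the majority electrons, with rotated copies $O(x)$, define

$$
\mathcal W[O]=(Q+1)\int dx\,|x\rangle\langle x|\otimes O(x).
$$

This map preserves positivity, and $\mathcal W[O]=O$ if $O$ is rotationally invariant. For a multiplet $\Psi_{LM}$, averaging over $M$ gives

$$
\langle\Psi_{LM}|\mathcal W[O]|\Psi_{LM}\rangle=\frac{Q+1}{2L+1}\sum_{M'}\langle\Psi_{LM'}(0)|O|\Psi_{LM'}(0)\rangle , \tag{8}
$$

where $\Psi(0)$ is the value at $w=0$.

The pair state $|0\rangle|a\rangle$ contains only channels $r\le a$. Schur's lemma therefore gives

$$
\mathcal W[\hat n_a]=\sum_{r\le a}\tau_{ar}U_r,\qquad
\tau_{ar}=\frac{Q+1}{2Q-2r+1}\,\big\|P_r|0\rangle|a\rangle\big\|^2, \tag{9}
$$

with $\tau_{aa}\to2^{-a-1}$ as $Q\to\infty$. This triangular system has a bounded inverse. For $t\le q$, the operators $\sum_{r<t}U_r$ and $\sum_{a<t}\mathcal W[\hat n_a]$ thus bound each other up to constants. In particular, $\|U_r\|\le C$.

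*Proof of Theorem 1.* Let $\phi_0=\prod_jz_j^q\,\Delta_n^q$, which is proportional to $c_0\Psi_0$. Let $\Pi_0$ project on it, and put $K=\mathcal W[\Pi_0]$. The Lemma with $t=q$ gives

$$
H\ge cV_{\min}\,\mathcal W\Big[h+\sum_{a<q}\hat n_a\Big]\ge cV_{\min}(1-K). \tag{10}
$$

The range of $K$ is spanned by the vectors $|b\rangle\otimes c_a\Psi_0$, which are the single-mode states. They couple two spins $S$ and so contain each $L=0,\dots,Q$ once. By (8), the eigenvalues of $K$ on them are

$$
\frac{Q+1}{2L+1}\langle S,S;S,-S|L,0\rangle^2=b_L(Q).
$$

Thus $1-K$ has the $\nu=1$ dispersion on the single-mode states and equals $1$ on their complement. Both lower bounds follow from (10).

For the upper bound, $H_\uparrow$ annihilates the single-mode states. Also $\sum_{a<q}\hat n_a\le q(1-\Pi_0)$, so $\sum_rU_r\le C(1-K)$. ∎

In a composite-fermion state the reversed spin binds only $s$ of the $q$ quasiholes, and the last one may be anywhere. We must therefore control a family of pinned states.

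*Proof of Theorem 2.* Let $\mathcal Z$ be the one-quasihole space at flux $Q-s$. It is spanned by $f_j=e_{n-j}\Delta_n^q$ for $0\le j\le n$, where $e_l$ is the elementary symmetric polynomial. Put $J_w=\prod_i(z_i-w)^s$ and $\phi_j=J_0f_j$.

*Step 1: the field at the pin is bounded.* With $\mathcal E=\sum_iz_i^{-1}$, we show that

$$
\|\mathcal E\phi\|\le C\sqrt n\,\|\phi\|\qquad(\phi\in J_0\mathcal Z). \tag{11}
$$

Different degrees are orthogonal, so it suffices to take $\phi=\phi_j$. Let $[a]\phi$ denote the coefficient of $z_1^a$. For bounded $a$,

$$
\|[a]\phi\|\asymp n^{(a-1)/2}\|c_a\phi\|. \tag{12}
$$

Let primes refer to $z_2,\dots,z_n$. Put $\Theta_j=(-1)^{n-1}e'_{n-1-j}\,\Delta'^{\,q}\prod'z_i^{s+q}$, with $\Theta_{-1}=\Theta_n=0$. Expansion in $z_1$, and differentiation, give

$$
[s]\phi_j=\Theta_{j-1},\qquad [s+1]\phi_j=\Theta_j-q\,\mathcal E'\Theta_{j-1},\qquad
L'_+\Theta_{j-1}=(s+q)\,\mathcal E'\Theta_{j-1}+j\,\Theta_j .
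$$

Eliminating $\Theta_j$, we find

$$
(s+q+qj)\,\mathcal E'\Theta_{j-1}=L_+'\Theta_{j-1}-j\,[s+1]\phi_j . \tag{13}
$$

Put $\varrho=n^{(s-1)/2}\|\phi_j\|$. By (12), $\|\Theta_{j-1}\|\le C\varrho$ and $\|[s+1]\phi_j\|\le C\sqrt n\,\varrho$.

The zero modes of $n-1$ electrons at flux $Q$ have angular momentum at most $q(n-1)$, and $\Theta_{j-1}$ has $L_z=-q(n-1)+j-1$. Hence $\|L'_+\Theta_{j-1}\|^2\le2qnj\,\|\Theta_{j-1}\|^2$. Equation (13) now gives $\|\mathcal E'\Theta_{j-1}\|\le C\sqrt n\,\varrho$, uniformly in $j$.

The polynomial $\mathcal E\phi_j$ is a zero mode of $h$, and it is orthogonal to $\phi_0$ because its degree is lower. Its coefficients vanish for $a<s-1$, while

$$
[s-1]\mathcal E\phi_j=\Theta_{j-1},\qquad [s]\mathcal E\phi_j=[s+1]\phi_j+\mathcal E'\Theta_{j-1}.
$$

The Lemma with $t=q$ and (12) yield $\|\mathcal E\phi_j\|^2\le C\sum_{a\le s}\|c_a\mathcal E\phi_j\|^2\le Cn\|\phi_j\|^2$. This is (11).

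The operator $\hat J_w=(1+|w|^2)^{-sn/2}J_w$ is rotationally covariant up to a phase, and $\partial_wJ_w=-s\mathcal EJ_0$ at $w=0$. So (11) bounds the gradient of $\log\|\hat J_wf\|$ at every point. If $\vartheta$ is the angle between $w$ and $y$, then

$$
\|\hat J_wf\|\le e^{C\sqrt n\,\vartheta}\|\hat J_yf\|\qquad(f\in\mathcal Z). \tag{14}
$$

*Step 2: a low-energy state is near a composite-fermion state.* For each $w$, decompose

$$
\Psi(w)=J_wF(w)+\Psi^\perp(w),\qquad F(w)\in\mathcal Z,\quad \Psi^\perp(w)\perp J_w\mathcal Z .
$$

Put $R(w)=(1+|w|^2)^{-Q/2}\|\Psi^\perp(w)\|$. The Lemma with $t=s$, together with (9), gives

$$
\langle\Psi|H_0|\Psi\rangle\ge cv\,(Q+1)\int R^2\,dx. \tag{15}
$$

The function $F$ need not be holomorphic. Since $\Psi$ and $J$ are, applying $\bar\partial$ to $J^\dagger\Psi^\perp=0$ gives $J^\dagger J\,\bar\partial F=(\partial J)^\dagger\Psi^\perp$. Using (11) at $w=0$ and rotating, we obtain

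$$
(1+|w|^2)\,\|J_w\bar\partial F(w)\|\le C\sqrt n\,\|\Psi^\perp(w)\|. \tag{16}
$$

By covariance, $F(y)=O(|y|^n)$ at infinity. Apply the Cauchy–Pompeiu formula in $y$ to $\sigma^{n+1}F$, where $\sigma=(1+w\bar y)/(1+|y|^2)$. This gives the weighted formula (cf. Ref. [13])

$$
F(w)=G(w)+\frac1\pi\int\sigma^{n+1}\,\frac{\bar\partial F(y)}{w-y}\,d^2y,\qquad G(w)=(n+1)\int\sigma^nF(y)\,dx_y .
$$

Here $G$ is a polynomial in $w$ of degree at most $n$, so $J_wG(w)$ is a composite-fermion state. Inserting (14) and (16), with $Q=sn+n$, gives

$$
(1+|w|^2)^{-Q/2}\|J_w(F-G)(w)\|\le C\sqrt n\int\frac{\cos^{n+1}(\vartheta/2)}{\sin(\vartheta/2)}\,e^{C\sqrt n\,\vartheta}R(y)\,dx_y .
$$

The kernel is symmetric. Its integral is at most $C\sqrt n\int_0^\pi e^{-n\vartheta^2/8+C\sqrt n\vartheta}d\vartheta\le C$, so by Schur's test it is bounded on $L^2$. Therefore $\|\Psi-JG\|^2\le C(Q+1)\int R^2dx$. With (15), this proves (4).

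*Step 3: the spectrum.* We have $H\ge H_0$ and $E^{\rm CF}_L\le CV$. For small $\epsilon_0$, the min–max principle gives the stated count of levels.

The energy variance of $\Psi_L^{\rm CF}$ is at most $V^2\langle U_s^2\rangle\le CVE^{\rm CF}_L$, and the next level with the same $L$ lies above $cv$. Temple's inequality [14] gives the energy bound in (5). The spectral theorem bounds the overlap deficit by $CVE_L^{\rm CF}/v^2$.

Finally, $E^{\rm CF}_L$ does not depend on $V_0,\dots,V_{s-1}$. Setting all of these equal to $V/\epsilon_0$ and comparing with (3) gives $E_L^{\rm CF}\asymp V\min\{1,k_L^2\}$. This completes (5) and the proof. ∎

The same notation shows what the mean-field formula leaves out. On composite-fermion states, $U_s$ acts as $\mathcal W[\hat n_s]/\tau_{ss}$. Then (8) gives exactly

$$
E^{\rm CF}_L=\frac V{\tau_{ss}}\,\frac{\sum_jY_{Lj}\,g_j\rho_j}{\sum_jY_{Lj}\,g_j},\qquad
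Y_{Lj}=\frac{n+1}{2L+1}\big\langle\tfrac n2,\tfrac n2;\tfrac n2,j-\tfrac n2\big|L,j\big\rangle^2,
$$

with $g_j=\|\phi_j\|^2/\|f_j\|^2$ and $\rho_j=\|c_s\phi_j\|^2/\|\phi_j\|^2$. Here $\rho_0=0$, $\sum_jY_{Lj}=1$ and $Y_{L0}=b_L(n)$. The shape (1) results if $g_j$, and $\rho_j$ for $j\ge1$, are replaced by constants. That amounts to ignoring the correlation between the free quasihole and the bound ones.

We turn to the stiffness. At $L=1$ the single-mode and composite-fermion states coincide, because

$$
\Phi=\partial_w\Delta_N^q=q\,\Delta_N^{s}\,\partial_w\Delta_N .
$$

Define $D=\omega_1/k_1^2$ and $D^{\rm SMA}=E^{\rm CF}_1/k_1^2$.

**Theorem 3.** *(a) For $1\le L\le Q$, the exact energy is $\omega_L=Dk_L^2+O(k_L^3)$, and the single-mode energy is $D^{\rm SMA}k_L^2+O(k_L^4)$. The implied constants may depend on the $V_r$, but not on $L$ or $N$.*

*(b) We have $D\ge cV_{\min}$ and*

$$
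c\,\frac{V^2}{V_{\max}}\le D^{\rm SMA}-D\le C\,\frac{V^2}{v}. \tag{17}
$$

*Proof of (a).* Only small $k$ needs attention. By (9), $\sum_rV_rU_r=\mathcal W[u]$, where $u$ is a bounded combination of $\hat n_0,\dots,\hat n_s$.

Each majority multiplet of angular momentum $S+\mu$, with $|\mu|\le L$, combines with the reversed spin into one multiplet of angular momentum $L$. Label the latter by the normalized lowest-weight vector $y$ of the former. Let $y^{(i)}$ be the normalized $i$-th raised vector. By (8), $H$ acts on the span of the labels as

$$
H_\uparrow+T^\dagger uT,\qquad Ty=\Big(\frac{Q+1}{2L+1}\Big)^{1/2}\sum_M\Psi_{LM}(0)=\sum_{i=0}^{L+\mu}\xi_i\,y^{(i)},
$$

where $T$ is an isometry, $M=i-\mu$, and we may take $\xi_i>0$.

Evaluation at $w=0$ commutes with $L_-$. Comparing the two ladder coefficients gives, for $L\le Q/4$,

$$
\frac{\xi_i^2}{\xi_{i-1}^2}=\frac{(L+M)(L-M+1)}{i\,(Q+2\mu+1-i)}\le\frac{k^2}i .
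$$

Hence $T$ differs from the inclusion map by $O(k)$ in norm.

The single-mode state has the label $y_0=\phi_0/\|\phi_0\|$, with $\mu=0$, and $uy_0=H_\uparrow y_0=0$. For it, $\xi_1^2/\xi_0^2=k^2/2$. With $\eta=y_0^{(1)}$,

$$
Ty_0=\xi_0y_0+\frac k{\sqrt2}\,\eta+O(k^2).
$$

Since $u$ conserves $L_z$, the single-mode energy is $\frac12k^2\langle\eta|u|\eta\rangle+O(k^4)$. The coupling of $y_0$ to its orthogonal complement is $k\zeta/\sqrt2+O(k^2)$, where $\zeta$ is the projection of $u\eta$ on the labels with $\mu=-1$.

On that complement the Hamiltonian is at least $cV_{\min}$, by (10). It differs by $O(k)$ from the compression of $H_\uparrow+u$, which is block diagonal in $\mu$. The $\mu=-1$ block $\mathcal A$ does not depend on $L$. Eliminating the complement, and using $\omega_L=O(k^2)$, we get

$$
\omega_L=\frac{k^2}2\Big[\langle\eta|u|\eta\rangle-\langle\zeta|\mathcal A^{-1}|\zeta\rangle\Big]+O(k^3). \tag{18}
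$$

The bracket is independent of $L$. Comparison with $L=1$ proves (a).

*Proof of (b).* The bound on $D$ is (3). The upper bound in (17) is (5) when $V\le\epsilon_0v$, and follows from $D^{\rm SMA}\le CV$ otherwise.

For the lower bound, put $\chi=U_s\Phi$, so that $H\Phi=V\chi$. We shall prove

$$
\|\chi\|^2\ge\frac cN\|\Phi\|^2,\qquad\langle\chi|H|\chi\rangle\le\frac{CV_{\max}}N\|\Phi\|^2. \tag{19}
$$

We also have $\langle\Phi|\chi\rangle\le C\|\Phi\|^2/N$, by Theorem 2. The trial state $\Phi-\epsilon\chi$, with $\epsilon$ a small multiple of $V/V_{\max}$, then has energy at most $E^{\rm CF}_1-cV^2/(V_{\max}N)$. Indeed, the change of normalization contributes only $O(\epsilon V/N^2)$. Since $k_1^2=4/Q$, this gives (17).

Consider the second bound in (19). The terms $V_rU_r$ obey it because $\|\chi\|^2\le C\langle\Phi|U_s|\Phi\rangle$. For $H_\uparrow$, use $\chi=\mathcal W[\hat n_s]\Phi/\tau_{ss}$. Projection of the reversed spin onto the lowest Landau level is a contraction commuting with $h$, so

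$$
\langle\chi|h|\chi\rangle\le C\langle\Phi|\mathcal W[\hat n_sh\hat n_s]|\Phi\rangle .
$$

If $h\psi=0$, then $B(\kappa)\hat n_s\psi=[B(\kappa),\hat n_s]\psi$, and (6) gives $\|h^{1/2}\hat n_s\psi\|^2\le2q\|c_s\psi\|^2$. The right side above is therefore at most $C\langle\Phi|U_s|\Phi\rangle$, as required.

For the first bound we exhibit a three-electron component of $\chi$ that does not cancel. At $w=z_1$, the quotient $\Phi/(w-z_1)^s$ equals $q\prod_{i\ge2}(z_1-z_i)^{2q}\Delta'^{\,q}$. The projection $P_s(w,z_1)$ keeps the top angular momentum of this quotient, which is fixed by that diagonal value. At $w=0$ the result is

$$
q\,z_1^s\;\mathcal S\Big[\prod_{i\ge2}(z_1-z_i)^{2q}\Big]\Delta'^{\,q}, \tag{20}
$$

where $\mathcal S$ multiplies $z_1^l$ by $\binom{Q-s}l/\binom{2Q-2s}l$. This factor tends to $2^{-l}$ as $Q\to\infty$.

Now evaluate $\partial_1\chi(0)$ at $z_1=z_2=z$. The terms $P_s(w,z_j)\Phi$ with $j\ge3$ are divisible by $(z_1-z_2)^q$ and drop out. The terms $j=1,2$ together give $\partial_1-\partial_2$ applied to (20).

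The part of (20) of lowest degree in $z_1,z_2$ is

$$
\pm q\,z_1^s\,\mathcal S\big[(z_1-z_2)^{2q}\big]\,\Omega,\qquad \Omega=\prod_{i\ge3}z_i^{3q}\,\Delta^q(z_3,\dots,z_n),
$$

and $\mathcal S[(z_1-z_2)^{2q}]\to(z_1/2-z_2)^{2q}$. Extracting the coefficient of $z^{3q-2}$, we obtain

$$
\sum_{a+b=3q-1}a\,[b][a]\chi(0)=\pm\alpha_Q\,\Omega,\qquad\alpha_Q\to q(5q+1)\,2^{-2q}\ne0 .
$$

By (12), $\|\Omega\|^2\le Cn^{3q-3}\|\chi(0)\|^2$.

On the other hand, $\Omega=\pm[2q][q][0]\Psi_0$. We have $\|c_0\Psi_0\|^2\ge\|\Psi_0\|^2/q$. Part (b) of the Lemma, used with $t=q$ and then $t=2q$, gives $\|\Omega\|^2\ge cn^{3q-3}\|\Psi_0\|^2$.

Hence $\|\chi(0)\|^2\ge c\|\Psi_0\|^2$, and (8) with $O=1$ yields $\|\chi\|^2\ge cn\|\Psi_0\|^2$. Since $\|\Phi\|\le Q\|\Psi_0\|$, the first bound in (19) follows. ∎

The second term of (18) describes backflow, the distortion of the liquid around the moving reversed spin. It is absent at $\nu=1$. At fractional filling it enters at the same order $k^2$ as the single-mode energy, so the SMA stiffness is not exact at any finite values of the pseudopotentials.

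By (17), the SMA stiffness does become exact as $V/v\to0$. Ref. [6] reported an SMA value about three times the finite-size estimate in this limit, a discrepancy that Theorem 3 excludes. The factor appears to be one of normalization: the pair amplitudes defined in Eq. (9) of that paper tend to $\nu$ at large relative angular momentum, while the value inserted seems to assume that they tend to $1$.

Several questions remain open. Our constants are not evaluated, and $D$ is bounded uniformly in $N$ without being shown to converge. The Coulomb interaction is not covered, and $\nu=1/5$ requires a proof of (G). For states with many reversed spins, including skyrmions, one would need a pinning estimate that is uniform in the number of pins.
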